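# Newton-Raphson pulse engineering at almost linear cost

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Hessian of the gradient ascent pulse engineering (GRAPE) fidelity can be computed to relative accuracy $\varepsilon$ for the price of $\varepsilon^{-o(1)}$ gradient evaluations. The count grows linearly with the pulse duration. It does not depend on the number of time slices, the dimension of the state space or the smoothness of the pulse, and relaxation is allowed. Regularized Newton systems with condition parameter $\kappa$ are then solved at the cost of $\kappa^{o(1)}$ gradients, whereas BFGS and conjugate gradients can need a power of $\kappa$. A lower bound shows that the count for the Hessian is optimal, including the constant in its exponent.

## 1. Introduction

Pulse design in magnetic resonance and quantum information processing seeks control fields that steer an initial state towards a target. The GRAPE method [1] does this by optimizing piecewise-constant amplitudes. De Fouquieres, Schirmer, Glaser and Kuprov [2] made its gradients exact and supplied them to the BFGS optimizer. An iteration then costs about one gradient, but the curvature is only estimated. This paper determines the cost of obtaining the true curvature.

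Write the equation of motion and the fidelity as

$$
\dot\rho=A(t)\rho,\qquad A(t)=\sum_{k=0}^{K}c^{(k)}(t)A_k,\qquad f=\langle\sigma,U(T,0)\rho_0\rangle. \tag{1}
$$

Here $A_k=-\mathrm i\hat{\hat L}_k$ in the notation of [2], $U(t,s)$ is the propagator, and the real pairing takes the real part of the overlap. The drift $A_0$ includes relaxation, and $c^{(0)}=1$. The $K\ge1$ controls are constant on $N$ slices of length $\Delta t=T/N$ and are scaled so that $|c^{(k)}|\le1$. We put $m=K+1$ and regard $K$ as fixed.

States are measured in any norm for which $\|U(t,s)\|\le1$ when $t\ge s$. The trace norm has this property for every Lindblad equation. We take $\|\rho_0\|\le1$, and $\|\sigma\|\le1$ in the dual norm. Let $\beta$ and $\Omega$ satisfy

$$
\big\|[\dots[[A_k,A_{k_1}],A_{k_2}],\dots,A_{k_j}]\big\|\le\beta\,j!\,\Omega^j \tag{2}
$$

for all $k\ge1$, $j\ge0$ and $k_1,\dots,k_j\in\{0,\dots,K\}$. The dimensionless duration is $\Lambda=\Omega T$.

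One can always take $\beta=\max_{k\ge1}\|A_k\|$ and $\Omega=2\max_k\|A_k\|$. Spin networks allow a better choice. Suppose each $A_k$ is a sum of one- and two-spin terms of completely bounded trace norm at most $\alpha$, with each spin in at most $z$ terms. A commutator of depth $j$ is a sum of operators on at most $j+2$ spins, so the next commutation multiplies the sum of their norms by at most $2z\alpha(j+2)$. Thus $\Omega=4z\alpha$ works for any number of spins, with $\beta$ the largest sum of term norms in a control operator.

Let $P_n$ be the propagator of slice $n$, and let $\rho_n$ and $\chi_n$ be the forward and backward trajectories at its end. For $n>n'$ the Hessian is

$$
\mathbf H_{nk,n'l}=\langle a_{nk},P_{n-1}\cdots P_{n'+1}b_{n'l}\rangle,\qquad
a_{nk}=\Big(\frac{\partial P_n}{\partial c_n^{(k)}}\Big)^{\!\dagger}\chi_n,\qquad
b_{nk}=\frac{\partial P_n}{\partial c_n^{(k)}}\rho_{n-1}. \tag{3}
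$$

The vectors $a_{nk}$, $b_{nk}$ and the diagonal $K\times K$ blocks cost a fixed multiple of one gradient [2,3]. A *sweep* carries one vector forwards or backwards through the slices, with $O(1)$ vector additions and pairings per slice. It therefore also costs at most a fixed multiple of one gradient. Every Hessian entry is bounded by $\beta^2\Delta t^2$, which gives the scale against which errors are measured:

$$
\|\mathbf H\|_F\le\bar H:=K\beta^2T\Delta t. \tag{4}
$$

Newton-Raphson GRAPE [4,5] uses the full Hessian, whose direct evaluation takes of order $N$ sweeps. For unitary dynamics the number of slice propagations can be made linear in $N$ by inverting accumulated propagator matrices [6,7], although all $O(N^2)$ entries are still formed. Riccati methods [8,9] are linear in $N$, but carry a matrix of the dimension of the state space through every slice. Newton-Krylov methods [10] need only vectors, but their iteration counts depend on the conditioning.

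Our main result is the following. *For every pulse and every $0<\varepsilon\le1$, a deterministic procedure returns a symmetric matrix $\tilde{\mathbf H}$, in factored form, with $\|\mathbf H-\tilde{\mathbf H}\|_F\le\varepsilon\bar H$. It uses $O(R)$ sweeps and $O(NR^2)$ scalar operations, where*

$$
R=\min\Big\{N,\ (1+\Lambda)\ln^{3/2}(2/\varepsilon)\,\exp\sqrt{\ln m\,\ln(2/\varepsilon)}\Big\}. \tag{5}
$$

No propagator matrix is formed or inverted. For fixed $\Lambda$ and any inverse polynomial accuracy in $N$, the cost is $N^{1+o(1)}$ slice propagations and scalar operations. Section 2 derives this result, Section 3 applies it to the Newton step, and Section 4 gives the matching lower bound. Exact arithmetic and exact slice propagation are assumed throughout.

## 2. Compression of second control derivatives

Hessians with low-rank off-diagonal blocks have been used in inverse problems [11,12], with ranks that are assumed or determined numerically. Here the ranks can be bounded in advance. The difficulty is that the controls may jump at every slice, so polynomials in time give a poor approximation. We use iterated integrals of the pulse instead, as in the Chen-Fliess series [13,14].

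For the related task of storing a path, Ferrucci, Perrée and Lyons [15] balance the number of time windows against a single truncation degree. Their representation has size $\exp[(2+o(1))\sqrt{\ln m\ln(1/\varepsilon)}]$. The exponent in Equation (5) is half as large, because we use many window sizes at once and compress each block from both sides.

For an interval $I=[t_0,t_1]$ and $s\in I$, put $\Phi_s^I(X)=U(t_1,s)XU(s,t_0)$. *For every integer $p\ge1$ there is a space $V_I$ of scalar functions, determined by the pulse, $p$ and $\Omega$, with the following property. For each $k\ge1$, some operator-valued function $F_k$ with entries in $V_I$ satisfies*

$$
\sup_{s\in I}\|\Phi_s^I(A_k)-F_k(s)\|\le\beta\, m^{-p(p+1)/2},\qquad
\dim V_I\le2(p+1)m^p\big\lceil m(p+1)\Omega|I|\big\rceil. \tag{6}
$$

To construct it, divide $I$ into $\lceil m(p+1)\Omega|I|\rceil$ equal cells of generation zero. Their length $h$ satisfies $m(p+1)\Omega h\le1$. Divide every cell into $m$ equal parts, and repeat until generation $p$. Let $I_a(s)$ be the cell of generation $a$ containing $s$, and let $u_a$ be its left endpoint. For a word $w=w_1\dots w_j$ in the letters $0,\dots,K$, define

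$$
S_w(u,s)=\int_{u<s_1<\dots<s_j<s}c^{(w_1)}(s_1)\cdots c^{(w_j)}(s_j)\,ds_1\cdots ds_j, \tag{7}
$$

with $S_\varnothing=1$. The space $V_I$ is spanned by the functions equal to $S_w(u_a,s)$ on one cell of generation $a$ and zero elsewhere, for $0\le a\le p$ and $|w|\le p-a$. Each initial cell contributes at most $\sum_{a=0}^pm^a\cdot2m^{p-a}$ functions, which gives the dimension bound.

For the error bound, write $D_kX=[X,A_k]$ and $D(s)=\sum_kc^{(k)}(s)D_k$. Differentiation gives $\partial_s\Phi^I_s(X)=\Phi^I_s(D(s)X)$. Define

$$
E_a(s)=\int_{\Sigma_a(s)}\Phi^I_{s_0}\big(D(s_0)\cdots D(s_p)A_k\big)\,ds_0\cdots ds_p,
$$
$$
\Sigma_a(s)=\{s_0<\dots<s_p<s:\ s_i\in I_i(s)\text{ for all }i\le a\}. \tag{8}
$$

Integrating the differential equation $p+1$ times from $u_0$ yields

$$
\Phi_s^I(A_k)=\sum_{|w|\le p}S_w(u_0,s)\,\Phi^I_{u_0}(D_{w_1}\cdots D_{w_{|w|}}A_k)+E_0(s). \tag{9}
$$

Hence $\Phi_s^I(A_k)-E_0(s)$ has entries in $V_I$.

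The same holds for $E_{a-1}-E_a$ when $1\le a\le p$. On $\Sigma_{a-1}\setminus\Sigma_a$ we have $s_a<u_a$, so the number $j$ of integration variables exceeding $u_a$ is at most $p-a$. For each $j$, the region is a Cartesian product of two sets. The last $j$ variables range over the ordered simplex between $u_a$ and $s$. The earlier variables range over a set that depends on $s$ only through the cell $I_a(s)$. Expanding the last $j$ factors $D(s_i)$ therefore gives, on that cell, a sum of constant operators multiplied by $S_w(u_a,s)$ with $|w|=j\le p-a$.

We may thus take $F_k=\Phi^I(A_k)-E_p$. The volume of $\Sigma_p$ is at most $\prod_{a=0}^phm^{-a}$. By contractivity and Equation (2), the integrand is bounded by $m^{p+1}\beta(p+1)!\,\Omega^{p+1}$. Consequently

$$
\|E_p(s)\|\le\beta(p+1)!\,(m\Omega h)^{p+1}m^{-p(p+1)/2}\le\beta\, m^{-p(p+1)/2}, \tag{10}
$$

which proves Equation (6).

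We now apply this to the Hessian. The number $N$ may be taken to be a power of two: appending slices on which all coefficients, including $c^{(0)}$, vanish changes only constants. Bisect the pulse repeatedly, so that intervals of level $\ell$ contain $N2^{-\ell}$ slices. Let $I$ and $J$ be the earlier and later halves of an interval of level $\ell-1$. The Hessian block with rows in $J$ and columns in $I$ is

$$
\mathbf B_{nk,n'l}=\int_{\text{slice }n}\!dt\int_{\text{slice }n'}\!ds\ \big\langle\chi,\Phi^J_t(A_k)\Phi^I_s(A_l)\rho\big\rangle, \tag{11}
$$

where $\rho$ is the state at the start of $I$ and $\chi$ is the backward state at the end of $J$.

Integrate the functions of $V_I$ over each slice, and take one copy of the resulting vector space for each control. Let $\mathbf Q_I$ be an orthonormal basis and $\Pi_I=\mathbf Q_I\mathbf Q_I^{\mathrm T}$. If the dimension bound in Equation (6) reaches the number of slices in $I$, use the identity matrix instead. The basis has at most $Kd_\ell$ columns, where

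$$
d_\ell=\min\big\{N2^{-\ell},\ 2(p+1)m^p\lceil m(p+1)\Lambda2^{-\ell}\rceil\big\}. \tag{12}
$$

Define $\mathbf Q_J$ and $\Pi_J$ in the same way, and replace the block by

$$
\tilde{\mathbf B}=\mathbf B\Pi_I+\Pi_J\mathbf B(1-\Pi_I),\qquad
\mathbf B-\tilde{\mathbf B}=(1-\Pi_J)\mathbf B(1-\Pi_I). \tag{13}
$$

Substitute $\Phi=F+E_p$ for both factors in Equation (11). Every term containing an $F$ is annihilated by one of the complementary projectors. The remaining matrix has entries bounded by $\beta^2\Delta t^2m^{-p(p+1)}$, and projection cannot increase its Frobenius norm.

Choose the least $p\ge1$ with $m^{-p(p+1)}\le\varepsilon/2$. Form $\tilde{\mathbf H}$ from the exact diagonal $K\times K$ blocks and from the blocks $\tilde{\mathbf B}$ and their transposes at levels

$$
1\le\ell\le L=\min\{\log_2N,\ \lceil2\log_2(2/\varepsilon)\rceil\}. \tag{14}
$$

Set all other entries to zero. The compressed blocks are disjoint, so their total Frobenius error is at most $\varepsilon\bar H/2$. Entries are omitted only if $L<\log_2N$. There are at most $(NK)^22^{-L}$ of them, with total norm at most $2^{-L/2}\bar H\le\varepsilon\bar H/2$. This proves the accuracy claim.

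Equation (13) needs only $\mathbf B\mathbf Q_I$ and $\mathbf B^{\mathrm T}\mathbf Q_J$. To compute $\mathbf Bx$, start with $y=0$ and pass through $I$ using

$$
y\leftarrow P_ny+\sum_lx_{nl}b_{nl}. \tag{15}
$$

Then pass through $J$, recording $\langle a_{nk},y\rangle$ before applying $P_n$. The transposed product is the corresponding backward recursion. Different pairs $(I,J)$ at one level are disjoint, so a single sweep handles one column for all of them. The number of sweeps is at most $2K\sum_\ell d_\ell$, and

$$
\sum_{\ell=1}^Ld_\ell\le\min\big\{N,\ 2(p+1)m^p\,[m(p+1)\Lambda+L]\big\}=O(R), \tag{16}
$$

because $p\le1+\sqrt{\log_m(2/\varepsilon)}$.

It remains to count scalar operations. When $V_I$ is used, its cell boundaries and the slice boundaries cut $I$ into $O(N2^{-\ell})$ pieces. On each piece the functions (7) are polynomials of degree at most $p$. Their slice integrals, the orthonormalization and the factors in Equation (13) cost $O(Nd_\ell^2)$ operations per level, or $O(NR^2)$ in total.

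## 3. GRAPE with compressed Newton steps

A regularized Newton step [4] solves $\mathbf Gx=g$, where $\mathbf G=\mathbf C-\mathbf H$ and $g$ is the gradient of the objective. We allow any symmetric $\mathbf C$ that is block diagonal over slices. This covers a scalar shift, a power penalty and a barrier for amplitude limits.

*Suppose $\mathbf G\succeq\mu\mathbf 1$ and $\kappa=\bar H/\mu\ge1$. Then $x$ can be found to relative accuracy $\eta$ with*

$$
O\big(R+\ln(1/\eta)\big)=O\big((1+\Lambda)\kappa^{o(1)}+\ln(1/\eta)\big) \tag{17}
$$

*sweeps and $O(NR^2+NR\ln(1/\eta))$ scalar operations, where $R$ is evaluated at $\varepsilon=1/(3\kappa)$.*

This follows from the standard factorization of quasiseparable matrices [16], which we write out for the present case. Equation (13) expresses each block as $\tilde{\mathbf B}=\mathbf Y\mathbf Z^{\mathrm T}$ with $2Kd_\ell$ columns, after padding with zeros. For each slice $n$, concatenate its rows of $\mathbf Y$ over all levels to form $Y_n$, using zeros at levels where $n$ lies in an earlier half. Form $Z_n$ likewise, with zeros for later halves.

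Let $\Theta_n$ be the diagonal projector that erases the coordinates of level $\ell$ whenever slice $n$ ends an interval of level $\ell-1$. Then

$$
\tilde{\mathbf H}_{nn'}=Y_n\Theta_{n-1}\cdots\Theta_{n'+1}Z_{n'}^{\mathrm T},\qquad n>n'. \tag{18}
$$

For $\tilde{\mathbf G}=\mathbf C-\tilde{\mathbf H}$, start from $M_0=0$ and compute

$$
\begin{aligned}
\Delta_n&=\tilde{\mathbf G}_{nn}-Y_nM_{n-1}Y_n^{\mathrm T},\\
\Gamma_n&=-(Z_n^{\mathrm T}+\Theta_nM_{n-1}Y_n^{\mathrm T})\Delta_n^{-1},\\
M_n&=\Theta_nM_{n-1}\Theta_n+\Gamma_n\Delta_n\Gamma_n^{\mathrm T}.
\end{aligned} \tag{19}
$$

Let $\mathbf L$ be unit block lower triangular, with $\mathbf L_{nn'}=Y_n\Theta_{n-1}\cdots\Theta_{n'+1}\Gamma_{n'}$. The diagonal blocks of $\mathbf L\,\mathrm{diag}(\Delta_n)\mathbf L^{\mathrm T}$ are $\Delta_n+Y_nM_{n-1}Y_n^{\mathrm T}$. Its lower blocks are

$$
Y_n\Theta_{n-1}\cdots\Theta_{n'+1}\big(\Gamma_{n'}\Delta_{n'}+\Theta_{n'}M_{n'-1}Y_{n'}^{\mathrm T}\big).
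$$

By Equations (18) and (19), the product equals $\tilde{\mathbf G}$. Factorization costs $O(NR^2)$ operations, and each subsequent solve costs $O(NR)$. The matrix is positive definite exactly when every $\Delta_n$ is, so a suitable shift can be found by bisection without further sweeps.

With $\varepsilon=1/(3\kappa)$ we have $\|\mathbf G-\tilde{\mathbf G}\|\le\mu/3$ and $\tilde{\mathbf G}\succeq(2\mu/3)\mathbf 1$. The iteration

$$
x\leftarrow x+\tilde{\mathbf G}^{-1}(g-\mathbf Gx), \tag{20}
$$

started at zero, therefore at least halves the error each time. An exact product with $\mathbf H$ takes two sweeps, by Equation (3). This proves Equation (17). The step obtained is that of the exact Hessian, to any requested precision.

The optimizers of [2] cannot achieve this dependence on $\kappa$. Started at zero with a scalar initial Hessian, BFGS, L-BFGS and DFP take steps in the span of the gradients seen so far. On the quadratic model, their error after $j$ gradient evaluations is therefore $\pi(\mathbf G)x$, where $\pi$ is a polynomial of degree at most $j$ with $\pi(0)=1$. The same holds for conjugate gradients.

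Consider one spin in the Bloch representation, with $T=1$ and $A_0=\mathrm{diag}(-1,-1,0)$. Let $A_1$ generate rotations about the $x$ axis, and let $\rho_0=\sigma$ be the unit $z$ vector. Then $\beta=1$ and $\Lambda=2$. At the zero pulse, $-\mathbf H/\bar H$ is the compression to step functions of the integral operator with kernel $e^{-|t-s|}$ on $[0,1]$.

The eigenfunctions of this operator satisfy $\varphi''=-\omega^2\varphi$, $\varphi'(0)=\varphi(0)$ and $\varphi'(1)=-\varphi(1)$. Its eigenvalues are $2/(1+\omega_i^2)$, with $\omega_i+2\arctan\omega_i=i\pi$ for $i\ge1$. They are of order $i^{-2}$, with gaps $O(i^{-3})$.

Take $\mathbf C=(\bar H/\kappa)\mathbf 1$, with $\kappa$ large and $N$ sufficiently large. Among the largest $\lceil\sqrt\kappa\rceil$ eigenvalues of $\mathbf G/\bar H$, those in $[0,\kappa^{-2/3}]$ come within $O(1/\kappa)$ of every point of that interval. Markov's inequality [17] states that a polynomial of degree $j$ on an interval of length $l$ satisfies

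$$
\max|\pi'|\le(2j^2/l)\max|\pi|. \tag{21}
$$

If $j$ is below a small constant times $\kappa^{1/6}$, the error polynomial consequently has modulus at least $1/2$ at one of these eigenvalues. Choose $g$ so that $x$ has equal components along the leading $\lceil\sqrt\kappa\rceil$ eigenvectors and no others. Reducing the relative error below $\kappa^{-1/4}/3$ then takes at least a constant times $\kappa^{1/6}$ gradients. Equation (17) gives $\kappa^{o(1)}$ for the same task.

## 4. Lower bound on the number of sweeps

Consider methods that are given the generators, the initial state and the pulse, but learn about $\sigma$ only through calls. Each call returns $O(N)$ real numbers that depend linearly on $\sigma$. A fidelity and gradient evaluation at any pulse on the grid is such a call. So are a Hessian-vector product and each sweep of Section 2.

*Let $\Lambda\ge1$, and let $\varepsilon\to0$ with $\ln\Lambda=o(\ln(1/\varepsilon))$. Suppose a method, possibly adaptive and randomized, returns $\mathbf H$ to within $\varepsilon\bar H$ in spectral norm with probability at least $2/3$, for all $N$ and all closed systems with $\Omega T\le\Lambda$. Its worst-case number of calls is at least*

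$$
\Lambda\exp\Big[(1-o(1))\sqrt{\ln m\,\ln(1/\varepsilon)}\Big]. \tag{22}
$$

The derivation first reduces this to a bound on the Jacobian of the final state. We then construct a pulse and a system for $\Lambda=1$, and extend them to longer durations.

**Reduction to the Jacobian.** Take $A_k=[X_k,\cdot]$ with real antisymmetric $X_k$, a real pure initial state $\psi_0$, and the trace norm. Let $\psi$ be the final state vector and $\mathbf J$ its Jacobian with respect to the amplitudes. The range of $\mathbf J$ is orthogonal to $\psi$.

Suppose that $|\mathbf Jv|\ge\zeta|v|$ on a subspace $\mathcal V$ of large dimension $r$. Let $\mathbf J^+$ be the pseudoinverse of this restriction. For a symmetric $r\times r$ matrix $Z$, the target $\sigma=\zeta^2(\mathbf J^+)^{\mathrm T}Z\mathbf J^+$ satisfies $\|\sigma\|\le\|Z\|$ and $\sigma\psi=0$. Its Hessian is $2\mathbf J^{\mathrm T}\sigma\mathbf J$, whose compression to $\mathcal V$ is $2\zeta^2Z$.

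We use the Gaussian conditioning argument of information-based complexity [18]. Put $n_r=r(r+1)/2$, and draw $Z$ from the isotropic Gaussian distribution with variance $1/(4n_r)$ per Frobenius coordinate. The target is admissible with probability $1-o(1)$.

Condition on the random choices of the method and on at most $n_r/2$ returned numbers. The component $Z'$ orthogonal to the measured directions remains a centred isotropic Gaussian, in dimension at least $n_r/2$. Thus $\|Z'\|_F\ge1/4$ with probability $1-o(1)$, and its two signs are equally likely. The corresponding Hessians differ by at least $\zeta^2/\sqrt r$ in spectral norm. If

$$
\zeta^2/\sqrt r>2\varepsilon\bar H, \tag{23}
$$

the method fails with probability at least $1/2-o(1)$. Under this condition it therefore needs at least a constant times $r^2/N$ calls.

**The pulse.** Work with formal series in noncommuting letters $e_0,\dots,e_K$, taking the words to be orthonormal. For a pulse and a perturbation $v$ of its first control, define

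$$
\dot g=g\sum_kc^{(k)}e_k,\qquad g(0)=1,\qquad \mathcal Y(v)=\int v(s)\,g(s)e_1g(s)^{-1}ds. \tag{24}
$$

Extend $\mathrm{ad}(e_k)=[e_k,\cdot]$ to an algebra homomorphism. Then $\mathrm{ad}(g)$ is conjugation by $g$, and $\mathrm{ad}(u)=[u,\cdot]$ for every Lie polynomial $u$.

Fix a large integer $q$, and put $D=1+m+\dots+m^q$ and $B=(q+1)D$. We define pulses $\mathcal P_0,\dots,\mathcal P_{\nu+1}$ of durations $\tau_a=B^{a-\nu-1}$. The first is a single slice with zero controls.

The pulse $\mathcal P_{a+1}$ contains $D$ copies of $\mathcal P_a$, each preceded by a connector. A connector has at most $q$ segments of duration $\tau_a$. In each segment, either all controls vanish or exactly one equals 1. Zero controls are appended to reach duration $B\tau_a$. The final pulse has $T=1$ and $B^{\nu+1}$ slices.

Let $g_1,\dots,g_D$ be the values of $g$ at the starts of the copies. The connectors can be chosen so that every homogeneous $u$ of degree $j\le q$ and norm at most one has a representation

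$$
\sum_{i=1}^D\alpha_i(u)g_i=\tau_a^{\,j}u+(\text{terms of degree}>q),\qquad\sum_i|\alpha_i(u)|\le C, \tag{25}
$$

where $C$ depends only on $q$ and $m$.

To see this, rescale the letters so that $\tau_a=1$, and discard degrees above $q$. The resulting algebra has dimension $D$. It is spanned by products of at most $q$ of the elements $\gamma_0=\exp e_0$ and $\gamma_k=\exp(e_0+e_k)$. Indeed, the leading terms of products of the $\gamma_k-1$ form a basis in each degree. The products of the $\gamma_k$ are exactly the series of the available connectors.

The series of all pulses of duration at most $B$, and their inverses, are uniformly bounded in this algebra. Given $g_1,\dots,g_{i-1}$, choose a unit linear functional vanishing on them. By the spanning property and the uniform bounds, some next connector makes its value on $g_i$ at least a fixed positive constant in modulus. The matrix with columns $g_i$ thus has bounded entries and a determinant bounded away from zero. This proves Equation (25).

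Given a perturbation $v$ of $\mathcal P_a$, place $\alpha_i(u)v$ on its $i$-th copy in $\mathcal P_{a+1}$. This multiplies the $\ell^1$ norm by at most $C$, and applies $\tau_a^{\,j}\mathrm{ad}(u)$ to the leading term of $\mathcal Y(v)$.

Start with the unit perturbation of $\mathcal P_0$ and use $u=e_0^{q-1}$. The leading term becomes $\tau_0^qy$, where $y=\mathrm{ad}(e_0)^{q-1}e_1$ has degree $q$ and $|y|\ge1$. Let $u_1,\dots,u_d$ be an orthonormal basis of the Lie polynomials of degree $q$ orthogonal to $y$. Witt's dimension formula [19] gives $d\sim m^q/q$ as $q\to\infty$.

Using any sequence $i=(i_1,\dots,i_\nu)$ of these polynomials in the remaining stages produces $r=d^\nu$ perturbations $v_i$. They satisfy $|v_i|_1\le C^{\nu+1}$, and the leading term of $\mathcal Y(v_i)$ has degree $p=q(\nu+1)$:

$$
\mathcal Y_p(v_i)=\lambda\,[u_{i_\nu},[\dots,[u_{i_1},y]\dots]],\qquad \lambda=B^{-q(\nu+1)(\nu+2)/2}. \tag{26}
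$$

Only one term in the expanded bracket has $y$ as its last factor. Its scalar product with the orthonormal elements $u_{j_\nu}\cdots u_{j_1}y/|y|$ is $|y|\delta_{ij}$, and all other terms are orthogonal to these elements. By Bessel's inequality, the $v_i$ span an $r$-dimensional space $\mathcal V$ on which

$$
|\mathcal Y_p(v)|\ge\lambda\,C^{-\nu-1}r^{-1/2}|v|_1. \tag{27}
$$

**The system.** On the span of words of length at most $p$, let $O_k$ be left multiplication by $e_k$, with overflow set to zero. For $|x|\le1$, put $X_k=-x(O_k-O_k^{\mathrm T})/8$ and start in the empty word $\psi_0$. Then $\|X_k\|\le1/4$, so $\beta=1/2$ and $\Omega=1$ are admissible.

Substituting $e_k\mapsto-X_k$ turns $g$ into the inverse propagator. Up to an orthogonal transformation, $\mathbf Jv$ is therefore the vector $G_v(x)$ obtained by making this substitution in $\mathcal Y(v)$ and applying the result to $\psi_0$.

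The coefficient of $x^p$ in $G_v$ has component $8^{-p}\mathcal Y_p(v)$ among words of length $p$. The coefficient of $x^j$ has norm at most $|v|_1/(j-1)!$, because at most one control is active at any time. Truncation at degree $p^2$ thus changes $G_v$ by at most $2|v|_1/(p^2)!$ on $[-1,1]$.

Project the truncated polynomial onto the direction of its $x^p$ coefficient. Repeated use of Equation (21) bounds that coefficient by $p^{4p}$ times the maximum modulus on $[-1,1]$. One more use shows that the grid of spacing $p^{-4}$ captures at least half of this maximum. Hence some grid point satisfies

$$
|G_v(x)|\ge\tfrac12(8p^4)^{-p}|\mathcal Y_p(v)|-2|v|_1/(p^2)!. \tag{28}
$$

For fixed $q$ and $\nu\to\infty$, the last term is negligible by Equation (27): $\ln(1/\lambda)=O(p^2)$, whereas $\ln((p^2)!)\sim2p^2\ln p$. Take the direct sum of the $2p^4+1$ grid systems, initially in equal superposition. Its Jacobian is bounded below on $\mathcal V$ by

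$$
\zeta=\lambda\,e^{-O(p\ln p)}=\exp\big[-(\tfrac12+o(1))\,q\nu^2\ln B\big]. \tag{29}
$$

For fixed $0<\gamma<1$, choose $\nu=\lfloor(1-\gamma)\sqrt{\ln(1/\varepsilon)/(q\ln B)}\rfloor$. Then $\zeta^2/\sqrt r=\varepsilon^{(1-\gamma)^2+o(1)}$, so Equation (23) holds. The required number of calls is at least a constant times

$$
\frac{d^{2\nu}}{B^{\nu+1}}=\exp\Big[(1-\gamma-o(1))\frac{2\ln d-\ln B}{\sqrt{q\ln B}}\sqrt{\ln(1/\varepsilon)}\Big]. \tag{30}
$$

Both $\ln d$ and $\ln B$ are asymptotic to $q\ln m$, so the fraction in the exponent tends to $\sqrt{\ln m}$ as $q\to\infty$. Since $q$ and $\gamma$ are arbitrary, this proves Equation (22) for $\Lambda=1$.

**Longer pulses.** Put $W=\lceil\ln(1/\varepsilon)\rceil$. If $\Lambda<4W$, the factor $\Lambda$ is absorbed in the $o(1)$ term. Otherwise, set $M=\lfloor\Lambda/(4W)\rfloor$ and $T=2WM$. Divide a circle of length $T$ into $M$ equal arcs. Start one copy of the unit pulse at the midpoint of each arc, with zero controls elsewhere.

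Let $\phi_j$ be the indicator of arc $j$ convolved with the standard normal density. It lies within $\xi=2e^{-(W-1)^2/2}$ of one on pulse $j$, and within $\xi$ of zero on the other pulses. The Hermite formula for Gaussian derivatives gives $\|\phi_j^{(b)}\|_\infty\le\sqrt{b!}\le b!$.

Take an equal superposition of $M$ copies of the system, multiplying all generators of copy $j$ by $\phi_j(t)$. Rotate its initial state to cancel the drift accumulated before pulse $j$. If the envelopes were exactly zero or one on the pulses, each copy would respond only to its own pulse. The Jacobian would then be bounded below by $\zeta/\sqrt M$ on the sum of the $M$ copies of $\mathcal V$. The actual envelopes change it by $O(\xi T^2)$, which is smaller than every power of $\varepsilon$.

The explicit time dependence is removed by a clock coordinate $\theta$ on the circle [20]. Use the generators

$$
X_0'=-\partial_\theta+\phi_j(\theta)X_0,\qquad X_k'=\phi_j(\theta)X_k\quad(k\ge1), \tag{31}
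$$

with a real initial clock state supported in $|\theta|\le\xi$. This changes each envelope by at most another $\xi$.

To obtain a finite system, project the clock onto real trigonometric polynomials of large degree. The projection commutes with $\partial_\theta$, and the projected multiplication operators converge strongly with bounded norms. The Jacobian therefore converges, by dominated convergence in the interaction-picture Dyson series. A sufficiently large finite degree retains the lower bound $\zeta/(2\sqrt M)$.

We must still check Equation (2). A commutator of depth $i$ expands into products of $a$ factors $X_k$ and $a$ projected derivatives of $\phi_j$, of orders $b_1,\dots,b_a$ with $a+\sum b_l=i+1$. Give such a product the weight $4^{-a}\prod b_l!$, which bounds its norm. Commutation with $\partial_\theta$ multiplies the total weight by $i+1$. Commutation with a term $\phi_jX_k$ multiplies it by at most $1/2$. The total weight at depth $i$ is thus at most $2^ii!/4$. Hence $\beta=1/2$ and $\Omega=2$ are admissible, and $\Omega T\le\Lambda$.

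The subspace now has dimension $Mr$, and $N=TB^{\nu+1}$. Equation (23) still holds because $M$ and $T$ are $\varepsilon^{-o(1)}$. The number of calls is at least a constant times

$$
\frac{(Mr)^2}{N}\ \ge\ \frac{\Lambda}{16W^2}\,\frac{d^{2\nu}}{B^{\nu+1}}. \tag{32}
$$

Together with Equation (30), this proves Equation (22).

## 5. Conclusions and outlook

For $\Lambda\ge1$ and $\ln\Lambda=o(\ln(1/\varepsilon))$, the worst-case price of the GRAPE Hessian is

$$
\Lambda\exp\big[(1+o(1))\sqrt{\ln(K+1)\ln(1/\varepsilon)}\big]
$$

gradient-sized calls. The procedure attaining this count propagates only vectors, applies to dissipative systems, and yields the regularized Newton step to any precision. Its dependence on the conditioning is subpolynomial, which the quasi-Newton optimizers of [2] cannot match.

The gain is asymptotic. It requires many more slices than the dimensionless duration $\Lambda$, and the explicit constants in Equation (12) are large. On a coarse grid, such as the 50-slice example in [2], the method reduces to the usual $O(N)$ sweeps. No numerical tests are reported here. The lower bound concerns recovery of the Hessian through calls, and it leaves open whether a single Newton step can be cheaper still.
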